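\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rt}{{\R^\times}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\rmh}{\mathrm{h}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\title{A Short Proof of the Realisation Theorem\\ for Contact Groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bruce, Grabowska and Grabowski showed that a contact groupoid, understood as a
homogeneous symplectic $\Rt$-groupoid, is equivalent to a contact subgroupoid of
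a cotangent groupoid, and also to a multiplicative contact distribution in the
sense of Dazord. We give an elementary proof. Both realisations are read off from
a single identity, and the way back rests on the fact that a linear form vanishing
on the common kernel of two others is a combination of them. The proof also shows
that the canonical embedding is a groupoid morphism, and that the inversion axiom
for the distribution is redundant.
\end{abstract}

\section{Introduction}

Contact groupoids without a global contact form can be described in two
languages. For Dazord~\cite{Daz}, such an object is a Lie groupoid $\cG_0$ with a
contact distribution that is a subgroupoid of~$\sT\cG_0$. For Bruce, Grabowska and
Grabowski~\cite{BGG}, it is a symplectic groupoid $(\cG,\omega)$ with a principal
action of $\Rt=\R\setminus\{0\}$ by automorphisms, for which $\omega$ has degree
one. Their paper culminates in a \emph{realisation theorem}
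\cite[Theorem~5.8]{BGG}: the two notions are equivalent, with $\cG_0=\cG/\Rt$, and
$\cG$ can be found inside the canonical contact groupoid
$\cC(\cG_0)\subset\sT^*\cG_0$. The purpose of this note is to prove that theorem,
in both directions, with as few tools as possible.

The proof in \cite{BGG} regards the Euler vector field $\nabla\colon\cG\to\sT\cG$
and the map $\omega^\flat\colon\sT\cG\to\sT^*\cG$ as groupoid morphisms, and passes
from $\sT^*\cG$ down to $\sT^*\cG_0$. It then applies an embedding theorem of
Grabowski~\cite{Gra}, and reaches Dazord's distribution through a duality between
subgroupoids of $\sT\cG_0$ and of $\sT^*\cG_0$, whose verification is left to the
reader. A general result of the latter kind is derived from the duality theory of
$\mathcal{VB}$-groupoids by Li-Bland and Meinrenken \cite[Corollary~C.4]{LM}. To
return from a distribution to a contact groupoid in this way, one must still show
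that deleting the zero section leaves a subgroupoid.

A second route goes through forms with coefficients. Crainic, Salazar and
Struchiner \cite[Lemmas~3.6 and~3.7]{CSS} turn the normal bundle of a
multiplicative distribution into a representation, and the distribution into a
multiplicative form with values in it (see also~\cite{CS}). The homogenisation
scheme of Vitagliano and Wade~\cite{VW} converts such data into a homogeneous
symplectic groupoid.

We keep from \cite{BGG,Gra} the embedding $\Psi\colon\cG\to\sT^*\cG_0$ and the idea
of contracting $\omega$ with~$\nabla$. The description of the cotangent product by
its graph goes back to Coste, Dazord and Weinstein~\cite{CDW} and
Pradines~\cite{Pra}. The simplification lies in two observations:
\begin{itemize}\itemsep=0pt
\item Evaluating $\omega$ on composable vectors gives at once
\[
\pair{\Psi(yy')}{X\bullet X'}=\pair{\Psi(y)}{X}+\pair{\Psi(y')}{X'} .
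\]
As a statement about $y,y'\in\cG$, this is the first realisation. As a statement
about $X,X'\in\sT\cG_0$, it is the second. The groupoid $\sT^*\cG$, the morphism
$\omega^\flat$ and the duality of subgroupoids are not needed.
\item For the way back, we \emph{factorise} covectors before trying to multiply
them. Factorisations exist by elementary linear algebra. Factorising a unit
produces inverses and non-zero targets together, and closure under products
follows because the fibres are lines. No dual $\mathcal{VB}$-groupoid,
representation or form with coefficients has to be constructed from the
distribution.
\end{itemize}
Beyond basic differential geometry, we quote only the construction of the tangent
and cotangent groupoids, which is needed to state the theorem. No result of
\cite{BGG} or \cite{Gra} is assumed.

\medskip
\noindent\textbf{Arrangement of the paper.} Section~\ref{sec:bundles} contains the
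classical facts on symplectisation, with proofs. Section~\ref{sec:cotangent} fixes
the conventions for groupoids. The theorem is stated and proved in
Section~\ref{sec:contact}.

\section{Principal $\Rt$-bundles and contact structures}\label{sec:bundles}

Let $\lambda$ be the tautological one-form on a cotangent bundle $\sT^*N$, so that
$\rmd\lambda$ is the canonical symplectic form. Passing to the annihilator,
$\cD=C^0$ and $C=\cD^0$, matches line subbundles $C\subset\sT^*N$ with hyperplane
distributions $\cD\subset\sT N$. We write $C^\times$ for the principal $\Rt$-bundle
of non-zero elements of~$C$. A nowhere-vanishing local section $\alpha$ of $C$
trivialises it by $(g,r)\mapsto r\alpha_g$, and then $\lambda$ restricts
to~$r\alpha$. If $\dim N=2n+1$, we have
\[
\big(\rmd(r\alpha)\big)^{n+1}=(n+1)\,r^n\,\rmd r\wedge\alpha\wedge(\rmd\alpha)^n .
\]
Therefore
\begin{equation}\label{eq:contact}
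C^\times\text{ is a symplectic submanifold}\iff C^0\text{ is a contact distribution},
\end{equation}
both sides being false when $\dim N$ is even.

Let now $\pi\colon P\to N$ be a principal $\Rt$-bundle with action $\rmh$ and
\emph{Euler vector field} $\nabla_y=\frac{\rmd}{\rmd r}\big|_{r=1}\rmh_r(y)$. A form
$\omega$ on $P$ is \emph{homogeneous} if $\rmh_r^*\omega=r\omega$ for all $r\in\Rt$.

\begin{Proposition}[\cite{Gra}]\label{prop:Psi}
If $\omega$ is a homogeneous symplectic form on $P$, then
\begin{equation}\label{eq:Psi}
\pair{\Psi(y)}{\sT\pi(V)}=\omega(\nabla_y,V),\qquad V\in\sT_yP,
\end{equation}
defines an isomorphism of principal bundles $\Psi\colon P\to C^\times$ for a line
subbundle $C\subset\sT^*N$, and $\Psi^*\rmd\lambda=\omega$. If $(P,\omega)$ is
already of the form $(C^\times,\rmd\lambda)$, then $\Psi$ is the identity.
\end{Proposition}

\begin{proof}
The one-form $i_\nabla\omega$ is homogeneous, vanishes nowhere and
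annihilates~$\nabla$. In a local trivialisation $U\times\Rt$ it is therefore
$r\alpha$, for a nowhere-vanishing one-form $\alpha$ on~$U$. Thus
$\Psi(g,r)=r\alpha_g$, which proves the first claim. Moreover,
$\Psi^*\rmd\lambda=\rmd\, i_\nabla\omega=\mathcal{L}_\nabla\omega=\omega$. The last
claim follows from $i_{r\partial_r}\rmd(r\alpha)=r\alpha$.
\end{proof}

\section{Tangent and cotangent groupoids}\label{sec:cotangent}

Let $\cG_0\rightrightarrows M_0$ be a Lie groupoid with source $\sigma$ and
target~$\tau$. We identify objects with unit arrows, and $gg'$ is defined when
$\sigma(g)=\tau(g')$. Differentiating the structure maps gives the \emph{tangent
groupoid} $\sT\cG_0\rightrightarrows\sT M_0$, with product $X\bullet X'$ and
inverse~$X^{-1}$.

We recall the \emph{cotangent groupoid} (\cite{CDW}, \cite[Section~11.3]{Mac}). It
is a Lie groupoid structure on~$\sT^*\cG_0$ whose units are the covectors at points
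of $M_0$ that annihilate~$\sT M_0$. Such a covector is determined by its
restriction to $A=(\ker\sT\sigma)|_{M_0}$. The source and the target of
$\xi\in\sT^*_g\cG_0$ are given by
\begin{equation}\label{eq:st}
\pair{\tilde\sigma(\xi)}{a}=-\pair{\xi}{0_g\bullet a^{-1}},\qquad
\pair{\tilde\tau(\xi)}{a}=\pair{\xi}{a\bullet 0_g},
\end{equation}
for $a\in A_{\sigma(g)}$ and $a\in A_{\tau(g)}$, respectively. The product
$\xi\star\xi'$ of composable covectors at $g$ and $g'$ is the unique covector $\chi$
at $gg'$ such that
\begin{equation}\label{eq:star}
\pair{\chi}{X\bullet X'}=\pair{\xi}{X}+\pair{\xi'}{X'}
\quad\text{for all composable } X\in\sT_g\cG_0,\ X'\in\sT_{g'}\cG_0 .
\end{equation}
The projection to $\cG_0$ and the homotheties $\xi\mapsto r\xi$ are groupoid
morphisms.

If only $g$ and $g'$ are known to be composable, then \eqref{eq:star} forces $\xi$
and $\xi'$ to be composable. Indeed, for $X=0_g\bullet a^{-1}$ and
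$X'=a\bullet0_{g'}$ we have $X\bullet X'=0_{gg'}$, so \eqref{eq:star} becomes
$\tilde\sigma(\xi)=\tilde\tau(\xi')$. Hence \emph{\eqref{eq:star} holds if and only
if $\xi\star\xi'$ is defined and equals~$\chi$.}

A form $\omega$ on a Lie groupoid with multiplication $m$ is \emph{multiplicative}
if $m^*\omega=\mathrm{pr}_1^*\omega+\mathrm{pr}_2^*\omega$ on the manifold of
composable pairs. By \eqref{eq:star}, $\lambda$ is multiplicative, and so
is~$\rmd\lambda$. The \emph{canonical contact groupoid} of \cite[Example~5.3]{BGG}
is the open subgroupoid
\[
\cC(\cG_0)=\{\xi\in\sT^*\cG_0 \mid \tilde\sigma(\xi)\ne0,\ \tilde\tau(\xi)\ne0\}.
\]

\section{Contact and Dazord groupoids}\label{sec:contact}

\subsection{The three notions}

\begin{Definition}[\cite{BGG}]
A \emph{contact groupoid} $(\cG,\rmh,\omega)$ consists of a Lie groupoid
$\cG\rightrightarrows M$, a principal $\Rt$-action $\rmh$ on $\cG$ by groupoid
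automorphisms, and a homogeneous multiplicative symplectic form~$\omega$.
\end{Definition}

We write $s,t$ for the source and the target of $\cG$, and
$\pi\colon\cG\to\cG_0=\cG/\Rt$ for the projection. The structure maps are
equivariant, and if $\pi(s(y))=\pi(t(y'))$, then a unique rescaling of $y$,
depending smoothly on $(y,y')$, makes the pair composable. So $\cG_0$ is a Lie
groupoid over $M_0=M/\Rt$, the map $\pi$ is a morphism, and composable pairs lift to
composable pairs. We call $\cG$ a contact groupoid \emph{over}~$\cG_0$.

\begin{Definition}
A \emph{contact subgroupoid} of $\cC(\cG_0)$ is a Lie subgroupoid which is a
symplectic submanifold of the form $C^\times$, for a line subbundle
$C\subset\sT^*\cG_0$ over~$\cG_0$.
\end{Definition}

With the homotheties and the restriction of $\rmd\lambda$, a contact subgroupoid is
itself a contact groupoid over~$\cG_0$.

\begin{Definition}[\cite{BGG,CS,Daz}]\label{def:Dazord}
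A \emph{Dazord groupoid} on $\cG_0$ is a contact distribution $\cD$ which is a Lie
subgroupoid of $\sT\cG_0$ with base~$\sT M_0$.
\end{Definition}

The variant in which $\cD$ is only asked to be closed under products and inverses
is treated in Remark~\ref{rem:units}.

\subsection{The realisation theorem}

\begin{Theorem}[cf.\ {\cite[Theorem~5.8]{BGG}}]\label{thm:main}
Let $\cG_0\rightrightarrows M_0$ be a Lie groupoid.
\begin{itemize}\itemsep=0pt
\item[$(a)$] For any contact groupoid $(\cG,\rmh,\omega)$ over $\cG_0$, the map
$\Psi$ of \eqref{eq:Psi} is an isomorphism of contact groupoids onto a contact
subgroupoid $C^\times$ of $\cC(\cG_0)$, and $\cD=C^0$ is a Dazord groupoid.
\item[$(b)$] Let $\cD$ be a contact distribution on $\cG_0$ with
$\sT M_0\subset\cD$ and $\cD\bullet\cD\subset\cD$, for instance a Dazord groupoid,
and put $C=\cD^0$. Then $C^\times$ is a contact subgroupoid of~$\cC(\cG_0)$.
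\item[$(c)$] These constructions give bijections between contact groupoids over
$\cG_0$ up to isomorphism covering the identity, contact subgroupoids
of~$\cC(\cG_0)$, and Dazord groupoids on~$\cG_0$.
\end{itemize}
\end{Theorem}

\begin{proof}
$(a)$ By Proposition~\ref{prop:Psi} and \eqref{eq:contact}, $\Psi$ is an equivariant
symplectomorphism onto some $C^\times$, and $\cD=C^0$ is a contact distribution.

Take composable $y,y'\in\cG$ and composable vectors $X,X'$ at $\pi(y),\pi(y')$. Lift
them to vectors $V,V'$ at $y,y'$. The difference $\sT s(V)-\sT t(V')$ is killed by
$\sT\pi$, so it equals $c\nabla_{s(y)}=\sT s(c\nabla_y)$ for some $c\in\R$.
Replacing $V$ by $V-c\nabla_y$, we make $V$ and $V'$ composable. Differentiating
$\rmh_r(yy')=\rmh_r(y)\rmh_r(y')$ gives $\nabla_{yy'}=\nabla_y\bullet\nabla_{y'}$.
As $\omega$ is multiplicative,
\begin{equation}\label{eq:key}
\pair{\Psi(yy')}{X\bullet X'}
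=\omega(\nabla_y\bullet\nabla_{y'},V\bullet V')
=\pair{\Psi(y)}{X}+\pair{\Psi(y')}{X'} .
\end{equation}

By \eqref{eq:star}, this says that $\Psi(yy')=\Psi(y)\star\Psi(y')$. So $\Psi$ is a
groupoid morphism as well as an embedding, and its range $C^\times$ is a Lie
subgroupoid isomorphic to~$\cG$. The source and the target of $\Psi(y)$ belong
to $C^\times$, so they are non-zero, and $C^\times\subset\cC(\cG_0)$.

Identity \eqref{eq:key} also says that if two of the vectors $X$, $X'$,
$X\bullet X'$ lie in $\cD$, then so does the third. Since $\Psi$ sends units to
units, $\sT M_0\subset\cD$. Hence $\cD$ is closed under products and, taking
$X'=X^{-1}$, under inverses. Finally, \eqref{eq:st} and $\tilde\tau(\Psi(y))\neq0$
show that $\cD$ is transverse to the fibres of~$\sigma$. Thus
$\sT\sigma\colon\cD\to\sT M_0$ is fibrewise onto, hence a submersion, and $\cD$ is a
Lie subgroupoid.

\smallskip
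$(b)$ We claim that, for composable $g,g'\in\cG_0$,
\begin{equation}\label{eq:factor}
\text{every }\chi\in C_{gg'}\text{ is a product }\zeta\star\zeta'
\text{ with }\zeta\in C_g,\ \zeta'\in C_{g'} .
\end{equation}
Let $\alpha$ span $C_g$ and let $\alpha'$ span~$C_{g'}$. On the vector space of
composable pairs $(X,X')$ at $(g,g')$, the linear form $\pair{\chi}{X\bullet X'}$
vanishes wherever $\pair{\alpha}{X}$ and $\pair{\alpha'}{X'}$ both do, because
$\cD\bullet\cD\subset\cD$. It is therefore a combination
$c\pair{\alpha}{X}+c'\pair{\alpha'}{X'}$, and \eqref{eq:star} gives
$\chi=(c\alpha)\star(c'\alpha')$.

Apply \eqref{eq:factor} with $g'=g^{-1}$ and $\chi\neq0$. Since
$\sT M_0\subset\cD$, this $\chi$ is a unit, so $\tilde\tau(\zeta)=\chi$ and
$\zeta'=\zeta^{-1}$. In particular, $\zeta$ spans $C_g$ and $\zeta'\neq0$. Applying
homotheties, we see that $C^\times$ is closed under inverses and that
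\begin{equation}\label{eq:lines}
\tilde\tau\colon C_g^\times\to C_{\tau(g)}^\times
\text{ is a bijection for every }g\in\cG_0 .
\end{equation}

Now let $\xi\in C^\times_g$ and $\xi'\in C^\times_{g'}$ be composable. By
\eqref{eq:lines}, some $\chi\in C^\times_{gg'}$ has the same target as~$\xi$.
Factorise it as $\zeta\star\zeta'$. Then $\zeta$ has the same target as $\xi$, so
$\zeta=\xi$ by \eqref{eq:lines}. Consequently $\zeta'$ has the same target as
$\xi'$, so $\zeta'=\xi'$. Thus $\xi\star\xi'=\chi\in C^\times$.

So the submanifold $C^\times$ is a subgroupoid. Its units form $C^\times|_{M_0}$ and
are non-zero, whence $C^\times\subset\cC(\cG_0)$. Its target map is a map of
principal $\Rt$-bundles covering the submersion $\tau$, hence a submersion, so
$C^\times$ is a Lie subgroupoid. It is symplectic by~\eqref{eq:contact}.

\smallskip
$(c)$ By $(a)$, a contact groupoid is isomorphic to the range of its map~$\Psi$. By
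\eqref{eq:Psi}, isomorphic contact groupoids over $\cG_0$ have the same range, and
by Proposition~\ref{prop:Psi} a contact subgroupoid is its own range. This is the
first bijection. By $(a)$ and $(b)$, the bijection $C\leftrightarrow C^0$ restricts
to the second.
\end{proof}

\begin{Remark}\label{rem:units}
Parts $(b)$ and $(a)$ show that closure under inverses can be dropped from
Definition~\ref{def:Dazord}. If $\dim\cG_0>\dim M_0$, one can drop the condition on
the base instead: \emph{a contact distribution $\cD$ closed under products and
inverses contains $\sT M_0$}, and so is a Dazord groupoid. Indeed,
$\sT\sigma(X)=X^{-1}\bullet X$ shows that $\sigma\colon\cG_0\to\cG_0$ maps $\cD$
into itself. For a local contact form $\alpha$ near a unit $x$, we thus have
$\sigma^*\alpha=f\alpha$ for some function $f$, and
\[
f^{n+1}\alpha\wedge(\rmd\alpha)^n=\sigma^*\big(\alpha\wedge(\rmd\alpha)^n\big)=0,
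\]
since the rank of $\sigma$ is less than $2n+1=\dim\cG_0$. Hence $f=0$, and $\alpha$
vanishes on~$\sT_xM_0$.

When $\dim\cG_0=\dim M_0$, the condition on the base cannot be omitted. In that
case $\cC(\cG_0)$ is empty, so there is no contact groupoid over $\cG_0$. Yet any
contact distribution on a unit groupoid $N\rightrightarrows N$ is closed under both
operations.
\end{Remark}

\begin{Remark}
It is stated in \cite[Remark~5.9]{BGG} that $\Psi$ need not be a groupoid morphism,
on the grounds that a contact form on $\cG_0$ need not be multiplicative.
Theorem~\ref{thm:main}$(a)$ shows that $\Psi$ is always a morphism, and this is
compatible with the fact about contact forms. Suppose that $\cG=\cG_0\times\Rt$ with
product $(g,\mathrm{b}(g')r)(g',r)=(gg',r)$, for a morphism
$\mathrm{b}\colon\cG_0\to\Rt$. Then $\Psi(g,r)=r\alpha_g$ for a global contact form
$\alpha$, and \eqref{eq:key} reads
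\[
\alpha(X\bullet X')=\mathrm{b}(g')\,\alpha(X)+\alpha(X'),
\]
which is the twisted multiplicativity of Kerbrat and Souici-Benhammadi~\cite{KS}.
The form $\alpha$ is the composite of $\Psi$ with the section $g\mapsto(g,1)$, and
it is this section that fails to be a morphism when $\mathrm{b}\neq1$.
\end{Remark}

\end{document}
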